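\documentclass[twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\begin{sloppy}

\title{Polychromatic interface solitons with an arbitrary dependence of
width on wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the localization of the spectral components of a soliton
at the interface of two defocusing photonic lattices can follow any
continuous law. For every power spectrum, discrete or continuous, an
arbitrarily weak deformation of a step-index array supports an exact
soliton whose penetration depths into the two lattices are two
prescribed functions of wavelength, up to a common scale factor and an
arbitrarily small error. We construct self-trapped gap solitons at
interfaces with no linear mode in the gap, and nodeless solitons that
are nonlinearly stable at all propagation distances.
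\end{abstract}

\maketitle

A medium with a slow nonlinear response reacts only to the total
intensity of a beam, so that waves of many colors can share one
self-induced waveguide. Such solitons were first studied in bulk
media~\cite{Mitchell,Buljan}, and supercontinuum sources later brought
them to waveguide arrays~\cite{SelfTrap,SurfExp,GapExp}. Their usual
structure is a blue core with red tails~\cite{Buljan,SelfTrap}. Motzek,
Sukhorukov, and Kivshar~\cite{MSK} found an exception at an interface
between two lattices. Working near a frequency at which the overlap of
two gaps closes, they computed a soliton with five components between
506 and 560~nm whose red components are the narrower ones. It showed no
instability in their simulations.

In this Letter, we prove that interfaces can produce not only this
reversal but any dependence of localization on color. The bandwidth and
the power spectrum are arbitrary, and the depths to which each color
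penetrates the two lattices can be assigned independently. We obtain
both self-trapped gap solitons and nodeless solitons with this property,
and we prove the nonlinear stability of the latter. All of them are
exact solutions of the model of Ref.~\cite{MSK}.

The existence proofs that we know for interfaces of two continuous
lattices treat one color in the semi-infinite gap~\cite{DPR,DNPR}.
Monochromatic solitons have also been constructed in a narrow gap opened
by a weak periodic perturbation~\cite{PS,BDDT}; we open a gap in the
manner of Refs.~\cite{FLW,BDDT}. On the design side, curved arrays can
make diffraction independent of wavelength~\cite{Garanovich}, and linear
surface localization has been optimized numerically at one
frequency~\cite{Chen}. Our construction builds on the self-consistent
modal description of incoherent solitons~\cite{Modal}, and it uses
polynomial approximation in a parameter, as is done in ensemble
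control~\cite{LiKhaneja}. Its main new step is to find the two lattices
and the soliton together, as a single fixed point.

We consider the propagation equations of Ref.~\cite{MSK},
\[
i\partial_zA_\lambda+\frac{\lambda z_0}{4\pi n_0x_0^2}\partial_x^2A_\lambda
+\frac{2\pi z_0}{\lambda}[\nu(x)-\gamma I]A_\lambda=0,
\]
where $\nu$ is the modulation of the refractive index $n_0$, $I$ is the
total intensity, $\gamma>0$, and $x_0,z_0$ are units of length. We label
the colors by $s=8\pi^2n_0x_0^2/\lambda^2$, which ranges over a compact
interval $S\subset(0,\infty)$. Setting $V=-\nu$ and
$D_s=\lambda z_0/(4\pi n_0x_0^2)$, and absorbing $\gamma$ in $I$, we get
\begin{equation}\label{model}
\begin{gathered}
i\partial_zA_s=D_s[-\partial_x^2+s(V+I)]A_s,\\
I=P\int|A_s|^2\,d\mu(s).
\end{gathered}
\end{equation}
Here $P$ is the total power and the spectrum $\mu$ is any probability
measure on $S$. A soliton is a solution $A_s=u_s(x)e^{-iD_sE_sz}$ with
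real profiles satisfying, for all $s\in S$,
\begin{equation}\label{stat}
-\partial_x^2u_s+s(V+I)u_s=E_su_s,\qquad\int u_s^2\,dx=1 .
\end{equation}
The interface joins periodic lattices $V_-$ in $x<0$ and $V_+$ in $x>0$.
We measure localization by the root-mean-square penetration depths
\[
L_\pm(s)^2=\int_{\pm x>0}x^2u_s^2\,dx\Big/\int_{\pm x>0}u_s^2\,dx .
\]
Both lattices will be weak deformations of a fixed step-index array
$V_0$ of period 1. Up to an irrelevant constant, $V_0=0$ in the cores
$|x-j-\frac12|<a$, $j\in\mathbb Z$, and $V_0=\Delta$ elsewhere. Any
$0<a<\frac12$ and $\Delta>0$ are allowed.

Choose positive continuous functions $\ell_\pm$ on $S$, a tolerance
$\delta>0$, and finitely many colors $s_j\in S$. We ask that
\begin{equation}\label{goal}
\max_S|\eps L_\pm-\ell_\pm|\le\delta,\qquad
\eps L_\pm(s_j)=\ell_\pm(s_j),
\end{equation}
where $1/\eps$ is the overall scale of the beam. Below,
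$V_\pm=V_0+O(\eps)$ is meant in the maximum norm.

\medskip\noindent
\textbf{Theorem 1} (gap solitons). \emph{There is $P_0>0$ with the
following property. For each $0<P<P_0$, all sufficiently small $\eps$,
and every spectrum $\mu$, there are lattices $V_\pm=V_0+O(\eps)$ of
period 2 whose interface supports a soliton of power $P$ and spectrum
$\mu$ satisfying \eqref{goal}. For every $s\in S$, $E_s$ lies in the
first finite gap of both lattices, and the interface has no linear
localized mode in the overlap of these gaps.}

\medskip\noindent
\textbf{Theorem 2} (nodeless solitons). \emph{For each $\sigma>0$, all
sufficiently small $\eps$, and every spectrum $\mu$, there are lattices
$V_\pm=V_0+O(\eps)$ of period 1 whose interface supports a soliton with
all $u_s>0$, of power $P=\sigma\eps$ and spectrum $\mu$, satisfying
\eqref{goal}. It is the only positive soliton with this power and
spectrum. It is nonlinearly stable: there is a constant $C$ such that
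the distance $d$ defined by
\[
d(z)^2=\int\min_{\vartheta}
\|A_s(\cdot,z)-e^{i\vartheta}u_s\|_{H^1}^2\,d\mu(s)
\]
obeys $d(z)\le Cd(0)$ for all $z$, for every solution of \eqref{model}
with $d(0)\le1$.}

\medskip
For the five wavelengths of Ref.~\cite{MSK}, for example, the ten depths
can be given any ratios exactly. We prove the two theorems together, and
refer to them as the gap case and the nodeless case.

First, we reduce the linear problem at a frozen intensity to an envelope
equation. Let $\phi=\phi_s$ solve
$-\phi_{xx}+sV_0\phi=k^2\phi$ on the line, with $\phi_x(0)=0$ and
$\phi>0$ on $[0,1)$. We fix $k^2$ by $\phi(1)=0$ in the gap case and by
$\phi_x(1)=0$ in the nodeless case. Angular brackets denote the average
over the period 2, and $\av{\phi^2}=1$. Since $k^2>0$ and
$dk^2/ds=\av{V_0\phi^2}>0$, the wave number $k(s)>0$ is strictly
increasing. We write
\[
X=\eps x,\quad I=\eps PJ(\eps x,x),\quad E_s=k^2+\eps P\eta ,
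\]
where $|\eta|\le1$ and $J(X,y)$ is bounded, Lipschitz, 2-periodic in $y$,
and vanishes as $|X|\to\infty$. Averages are taken at fixed $X$, and
primes denote $d/dX$. The envelope system will be
\begin{equation}\label{env}
\begin{gathered}
U'=c_\pm Y,\quad Y'=[b_\pm+\sigma(N-\eta)]U\quad(\pm X>0),\\
Y(0+)-Y(0-)=-\alpha U(0),
\end{gathered}
\end{equation}
with $U$ continuous and $N=N_s(X)=s\av{J\phi^2}$. In the gap case
$\sigma=-1$ and $\alpha=0$.

Each deformation will be a smooth real function $w$ of $\xi=x-\frac12$,
supported in the core and of zero integral, which is then continued to
the other cores. It acts through $\hat w(s)=\int we^{2ik\xi}d\xi$.
\emph{Any continuous complex function on $S$ is a uniform limit of
functions $\hat w$.} To see this, take a smooth even bump $G\ge0$ in the
core, narrow enough that $\hat G>0$ on $S$. For a finite sum
\begin{equation}\label{synth}
w=\sum_{j\ge1}t_j\,\partial_\xi^jG,\qquad
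\hat w=\hat G\sum_{j\ge1}t_j(-2ik)^j
\end{equation}
with real $t_j$, the real and imaginary parts of $\hat w$ are
$k^2\hat G$ and $k\hat G$ times independent polynomials in $k^2$. Since
$k$ is positive and strictly increasing, the Weierstrass theorem applies.
A purely imaginary target needs only odd $w$. Given a compact set of
targets and a tolerance, a partition of unity on a finite cover by small
balls makes $w$ a bounded continuous function of the target.

In the gap case, $\phi$ is even, $\phi(x+2)=-\phi(x)$, and
$\psi(x)=\phi(1-x)$ is a second solution, which is odd. Their Wronskian
$v=\phi\psi_x-\phi_x\psi=-\phi(0)\phi_x(1)$ is positive. We take
$V_\pm=V_0+\eps w_\pm$, continuing $w_\pm$ to even 2-periodic functions
of $x$. The substitution
\[
u=\phi U-(P/v)\psi Y,\qquad u_x=\phi_xU-(P/v)\psi_xY
\]
turns the differential equation in \eqref{stat} exactly into
\begin{equation}\label{exact1}
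U'=-\frac{q\psi u}{v},\quad Y'=-\frac{q\phi u}{P},\quad
q=sw_\pm+P(sJ-\eta),
\end{equation}
with $U$ and $Y$ continuous at $X=0$. By parity,
$\av{w_\pm\phi\psi}=0$. Suppose that
\begin{equation}\label{moments}
s\av{w_\pm\phi^2}=-Pb_\pm,\qquad s\av{w_\pm\psi^2}=v^2c_\pm/P
\end{equation}
hold up to errors of at most $P^2$. Then the averaged coefficients of
\eqref{exact1} differ from those of \eqref{env} by $O(P)$, with a
constant independent of $w_\pm$.

This can be arranged for any continuous $b_\pm(s)$ and $c_\pm(s)$. In the
core, $\phi=h\cos(k\xi+\chi)$ and $\psi=h\cos(k\xi-\chi)$ for some $h$
and $\chi$. The two averages in \eqref{moments} are therefore
$\frac12h^2\operatorname{Re}(e^{2i\chi}\hat w_\pm)$ and
$\frac12h^2\operatorname{Re}(e^{-2i\chi}\hat w_\pm)$, and they are
independent if $\sin4\chi\ne0$. Now $h^2k\sin2\chi=v>0$. Moreover,
$\phi_x\psi_x+(k^2-sV_0)\phi\psi$ is constant in each layer and zero at
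$x=0$. Its jump at the edge of the core gives
$h^2k^2\cos2\chi=s\Delta\,(\phi\psi)(\frac12-a)>0$. Hence
$\sin4\chi>0$, and \eqref{synth} supplies $w_\pm$.

In the nodeless case, $\phi$ is positive and 1-periodic, and equals
$h\cos k\xi$ in the core. We take $V_-=V_0+\eps^2w_-$ and
$V_+=V_0+\eps w_0+\eps^2w_+$, with 1-periodic deformations and $w_0$ odd
in $\xi$. For $x>0$, let $\Phi$ be the periodic primitive of
$sw_0\phi^2$ with $\av{\Phi\phi^{-2}}=0$; for $x<0$, let $\Phi=0$. The
substitution $u=\phi U$, $Y=\phi^2U'-\Phi U$ gives exactly
\begin{equation}\label{exact2}
\begin{aligned}
U'&=\phi^{-2}(Y+\Phi U),\\
Y'&=[sw_\pm+\sigma(sJ-\eta)]\phi^2U-\Phi\phi^{-2}(Y+\Phi U),
\end{aligned}
\end{equation}
and $Y$ jumps by $-\Phi(0+)U(0)$ at the interface. The average of this
system is \eqref{env} with $c_\pm=c=\av{\phi^{-2}}$ and
\[
\alpha=\frac{s\operatorname{Im}\hat w_0}{2kc},\qquad
b_\pm=\frac{sh^2}{2}\operatorname{Re}\hat w_\pm-\av{\Phi^2\phi^{-2}} .
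\]
The formula for $\alpha=\Phi(0+)$ follows on integrating
$\int_0^1\Phi\phi^{-2}dx=0$ by parts, because
$\phi^2\int_{1/2}^x\phi^{-2}=\sin(2k\xi)/(2k)$ in the core. Choosing
first $w_0$ and then $w_\pm$ by \eqref{synth}, we approximate any
continuous $\alpha(s)$ and $b_\pm(s)$.

To compare the exact and envelope systems we use the roughness theorem
for exponential dichotomies~\cite{Coppel}, in the following form. Let a
$2\times2$ system for $Z=(U,Y)$ on a half-line have a continuous
coefficient matrix whose limit at infinity has eigenvalues $\pm\kappa$.
Let $0<\beta<\kappa$, and let the decaying solution have $U(0)=1$. If
the coefficients are changed by measurable functions bounded by a small
$\theta$, there is still exactly one decaying solution with $U(0)=1$. It
differs from the old one by $O(\theta)e^{-\beta|X|}$, and its direction
differs by $O(\theta)$ at every point. The constants are uniform near any
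family of such systems that is compact in the maximum norm.

This also controls averaging. Write \eqref{exact1} or \eqref{exact2} as
$Z'=M(X,X/\eps)Z$, and put $T(X,y)=\int_0^y(M-\av M)\,dy$. The
substitution $Z=[1+\eps T(X,X/\eps)]\tilde Z$ gives
\begin{equation}\label{avg}
\tilde Z'=[\av M+O(\eps)]\tilde Z,
\end{equation}
with a constant that depends only on a bound for $M$ and on its
Lipschitz constant in $X$.

Next, we choose the parameters in \eqref{env} so that the envelope has
the required depths. We may assume $\delta<\min\ell_\pm$. To reach
equality at the points $s_j$, we work with adjustable targets
\begin{equation}\label{targets}
\ell_\pm(s)+\sum_j\zeta_j^\pm f_j(s),\qquad|\zeta_j^\pm|\le\delta/2,
\end{equation}
where the $f_j$ are continuous, have disjoint supports, and satisfy
$0\le f_j\le1=f_j(s_j)$. All targets lie in a fixed interval
$[3R,\Lambda]$ with $R>0$.

Let $\mathcal D$ be the set of probability densities $n(X)$ that are
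Lipschitz, do not increase away from $X=0$, and satisfy
\begin{equation}\label{class}
\begin{gathered}
\int X^2n\,dX\le2\Lambda^2,\qquad n\le B,\qquad|n'|\le B^2,\\
n(\pm R)-n(\pm2R)\ge g\quad\text{(gap case only)}.
\end{gathered}
\end{equation}
This set is convex and compact in the maximum norm, and it is nonempty
for small $g>0$ and large $B$. Let $K$ be the closed convex hull of the
functions $n(X)\phi_t(y)^2$ with $n\in\mathcal D$ and $t\in S$; it is
compact too. If $J\in K$, then $N_s=mn$ with $n\in\mathcal D$ and
$m_1\le m\le m_2$, where $m_1,m_2>0$ are the extreme values of
$s\av{\phi_s^2\phi_t^2}$.

We claim that $g$ and $B$ can be fixed so that the following holds.
\emph{For every such $N$ and any two depths in $[3R,\Lambda]$, the free
parameters can be chosen, continuously in the data and with
$b_\pm,c_\pm>0$, so that \eqref{env} has at $\eta=0$ a positive solution
with these depths. When normalized, it satisfies $U^2\in\mathcal D$, with
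a factor of 2 to spare in each inequality \eqref{class}.}

It suffices to work on $X>0$ with $U(0)=1$, and to join the two halves
afterwards. Let $\ell$ be the depth of $U$, and put $p=-U'/U$ and
$\kappa=\sqrt{cb}$. For decreasing $U$ we have
\begin{equation}\label{elem}
\int_0^\infty U^2dX\le\sqrt3\,\ell,\qquad
\ell\le X_*+\frac1{\inf_{X\ge X_*}p}
\end{equation}
for any $X_*\ge0$. The first bound follows by comparison with a step of
unit height, and the second by comparison with an exponential tail.

In the gap case we impose $U'(0)=0$. For each $c>0$ we take the Neumann
ground state of $-d^2/dX^2-cN$, whose eigenvalue $-cb$ is negative. Then
\[
p'=p^2+Q,\qquad Q=c(N-b),\qquad p(0)=0 .
\]
Since $(p'U^2)'=Q'U^2\le0$ and $p'U^2\to0$ at infinity, we have $p'\ge0$
and $p'(0)>0$. Thus $p$ rises from 0 to $\kappa$.

The depth decreases strictly with $c$. Indeed, for $c_2>c_1$ the
Wronskian $W=U_1U_2'-U_1'U_2$ vanishes at 0 and at infinity, and
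\[
W'=[c_2b_2-c_1b_1-(c_2-c_1)N]U_1U_2 .
\]
The bracket is nondecreasing and not constant, so $W\le0$ and
$W\not\equiv0$. The ratio $U_2/U_1$ is then nonincreasing and not
constant, which lowers the depth.

As $c\to0$, the inequality $p'\le cN$ gives $\kappa\to0$, so
$\ell\to\infty$ by \eqref{elem}. For large $c$, the trial function
$\cos(\pi X/2R)$ on $[0,R]$ gives $cb\ge cN(R)-\pi^2/(4R^2)$. Hence
\[
p^2\ge-Q\ge cm_1g-\pi^2/(4R^2)\qquad(X\ge2R).
\]
By \eqref{elem}, $\ell<3R$ once $c$ exceeds a constant $c_*$ that depends
on $g$ but not on $B$. Each depth in $[3R,\Lambda]$ is therefore attained
at exactly one $c$, and $p^2\le cb\le c_*m_2B$.

We must fix $g$ without using this last bound. From
$3R\le\ell\le R+1/p(R)$ we get $p(R)\le1/(2R)$, so $U(R)^2\ge e^{-1}$.
Also $p(R)\ge\int_0^RQ\,dX\ge RQ(R)$, so that $p'\le p^2+p(R)/R$ for
$X\ge R$. If $p(R)$ were arbitrarily small, $p$ would stay small on an
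arbitrarily long interval, contradicting
$\int_0^\infty U^2dX\le\sqrt3\Lambda$. Thus $p(R)\ge p_0>0$, where $p_0$
depends only on $R$ and $\Lambda$. After normalization on the whole
line,
\[
U(R)^2-U(2R)^2\ge\frac{1-e^{-2Rp_0}}{2\sqrt3\,e\Lambda}.
\]
We take $g$ below half of this number.

In the nodeless case $c$ is given and we vary $b>0$. The decaying
solution of $U''=c(b+\sigma N)U$ is positive, with
$cb\le p^2\le c(b+\sigma m_2B)$. For $b_2>b_1$ we have
$W'=c(b_2-b_1)U_1U_2>0$, so $W<0$ and the depth decreases strictly with
$b$. By \eqref{elem}, $\ell\le1/\kappa$. Furthermore, $U$ is proportional
to $e^{-\kappa X}f(X)$, where
\[
f(X)=1+c\sigma\int_X^\infty\frac{1-e^{-2\kappa(t-X)}}{2\kappa}N(t)f(t)\,dt .
\]
Iteration gives $1\le f\le\exp(c\sigma\int_0^\infty tN\,dt)$, so
$\ell\to\infty$ as $b\to0$. Each depth in $[3R,\Lambda]$ is therefore
attained at exactly one $b$, and $cb\le1/(9R^2)$. Once both halves are
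found, the jump condition in \eqref{env} defines $\alpha$.

In both cases we have shown that $|U'/U|\le C_0\sqrt B$, with $C_0$
independent of $B\ge1$. Normalization on the line then gives
$U^2\le C_0\sqrt B$ and $|(U^2)'|\le2C_0^2B$. For large $B$ these are
below $B/2$ and $B^2/2$, and the second moment is at most $\Lambda^2$.
The depth is continuous in the data by the roughness theorem, and it is
strictly monotone in the parameter that we solved for. That parameter is
thus continuous in the data, which proves the claim. By compactness,
$b_\pm$ and $c_\pm$ are bounded above and away from zero. We fix
$\beta>0$ below the minimum of all the decay rates $\kappa$.

We now make the intensity self-consistent. Exact intensities will be
close to $K$ but need not lie in it, so we allow
\[
J=J_0+\rho,\qquad J_0\in K,\qquad|\rho(X,y)|\le re^{-\beta|X|}.
\]
For each $s$ we first apply the claim to $J_0$ and the targets
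\eqref{targets}. We then readjust one kind of parameter to fit $J$. In
the gap case, $-c_\pm b_\pm$ are reset to the new lowest Neumann
eigenvalues, which changes $b_\pm$ by $O(r)$. In the nodeless case,
$\alpha$ is reset by the jump condition. Call the resulting normalized
envelope $U_s$. On each half-line, it and its first two derivatives have
changed by $O(r)e^{-\beta|X|}$.

For small $r$, $U_s$ still decreases away from the interface. In the
nodeless case this holds because $b_\pm+\sigma N>0$. In the gap case the
same reason applies at large $|X|$, while $U'(0)=0$ and $U''<0$ near the
origin, and $U'\ne0$ in between. By compactness these properties persist
uniformly. We can therefore fix $r$ so that $U_s^2\in\mathcal D$ and the
depths of $U_s$ are within $\delta/4$ of the targets.

However rough $\rho$ is, $N_s$ is uniformly Lipschitz in $s$ in the
maximum norm. The readjusted parameters are thus bounded and
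equicontinuous in $s$, and they lie in a fixed compact subset of $C(S)$.
Formula \eqref{synth} then gives uniformly bounded deformations,
continuous in $(J_0,\rho,\zeta)$, for which the averaged coefficients and
the jump differ from those of \eqref{env} by at most $\theta$. Here
$\theta$ is a fixed multiple of $P$ in the gap case, and is at our
disposal in the nodeless case. We also restrict $\rho$ to have Lipschitz
constant at most $B'$, to be chosen shortly. For small $\eps$, the error
in \eqref{avg} is then at most $\theta$ as well.

Take the solutions that decay on the two half-lines, each with $U(0)=1$,
and consider their mismatch $Y(0+)-Y(0-)+\alpha$. For \eqref{env} it
vanishes at $\eta=0$. Its derivative in $\eta$ is
$\sigma\int U^2dX$, because
$(U\partial_\eta Y-Y\partial_\eta U)'=-\sigma U^2$, and this is bounded
away from zero. The exact mismatch differs from it by $O(\theta)$, so it
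has a zero $\eta=O(\theta)$. This zero is unique in a fixed neighborhood
of the origin: the exact mismatch is a nonzero multiple of the jump of
$u_x/u$, which increases strictly with $E_s$ by the same Wronskian
identity.

We have obtained an exact normalized eigenfunction
$u_s(x)=\sqrt\eps\,F_s(\eps x,x)$ for the frozen intensity. Here
$F_s(X,y)$ is a multiple of $\phi(y)U(X)-(P/v)\psi(y)Y(X)$ or of
$\phi(y)U(X)$, formed from the exact solution. The oscillating part of
$\phi^2$ contributes $O(\eps)$ to the normalization and to the moments.
For small $\eps$ it follows that
\begin{equation}\label{close}
F_s^2=U_s^2\phi_s^2+O(\theta)e^{-\beta|X|},
\end{equation}
and that $\eps L_\pm(s)$ differs from the depth of $U_s$ by $O(\theta)$.
The constants here do not depend on the deformations or on $B'$.

By \eqref{exact1} and \eqref{exact2}, the Lipschitz constant of $F_s^2$
is controlled by a bound on the coefficients alone, and so is independent
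of $\eps$ and $B'$. Also, $F_s$ and $L_\pm(s)$ are continuous in
$(s,J_0,\rho,\zeta)$. Indeed, along a convergent sequence of data these
bounds give a subsequential limit, which solves the limiting problem and
is identified by the uniqueness of $\eta$.

Consider the map
\begin{equation}\label{map}
\begin{aligned}
J_0&\mapsto\int U_s^2\phi_s^2\,d\mu,\qquad
\rho\mapsto\int(F_s^2-U_s^2\phi_s^2)\,d\mu,\\
\zeta_j^\pm&\mapsto\ell_\pm(s_j)+\zeta_j^\pm-\eps L_\pm(s_j).
\end{aligned}
\end{equation}
We take $\theta$ so small that the error in \eqref{close} is below
$re^{-\beta|X|}$ and $\eps L_\pm$ is within $\delta/2$ of the targets. In
the gap case this restricts $P$ to an interval $(0,P_0)$. We then take
$B'$ above the Lipschitz constants of $F_s^2-U_s^2\phi_s^2$, and finally
take $\eps$ small. None of these choices depends on $\mu$.

Now \eqref{map} is a continuous map of a nonempty compact convex set into
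itself, so it has a fixed point by Schauder's theorem. At that point
$J=\int F_s^2d\mu$, that is, $I=P\int u_s^2d\mu$. The $u_s$ therefore
form an exact soliton with the required power and spectrum, and
\eqref{goal} holds.

To finish Theorem~1, we locate the gaps, decreasing $P_0$ if necessary.
For an even lattice of period 2, the edges of the first gap are the
lowest eigenvalues on $[0,1]$ with Neumann--Dirichlet and with
Dirichlet--Neumann conditions. For $V_0$ both equal $k^2$, with
eigenfunctions $\phi$ and $\psi$. By \eqref{moments}, they move to
\begin{gather*}
k^2-\eps P[b_\pm+O(P)]+O(\eps^2),\\
k^2+\eps[v^2c_\pm/P+O(P^2)]+O(\eps^2).
\end{gather*}
Since $\eta=O(P)$, both $k^2$ and $E_s$ lie between them.

Linear modes are excluded by the surface-impedance argument of
Ref.~\cite{Xiao}. Inside a gap of an even lattice, a solution that decays
on one side has $u(0)u_x(0)\ne0$. Otherwise its even or odd extension
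would be a localized state of a periodic operator. The sign of $uu_x$ at
the origin is thus constant throughout the gap. At $E=k^2$, our reduction
with $J=0$ and $\eta=0$ gives
$Y/U=\mp\sqrt{b_\pm/c_\pm}+O(\theta)$ on the two sides. The signs are
opposite, so the two solutions cannot match anywhere in the overlap of
the gaps. This proves Theorem~1.

We turn to the stability of the nodeless solitons. The direction of the
exact vector $(U,Y)$ is everywhere close to that of the envelope, for
which $Y/U$ is bounded. Hence $u_s=\phi U$ has no zeros and is the ground
state of $\mathcal H_s=-\partial_x^2+s(V+I)$. The reduction with $J=0$
shows that each lattice has a decaying solution at $E_s$, so $E_s$ is
outside the bands and is an isolated eigenvalue. By continuity on $S$,
its distance from the rest of the spectrum is bounded below.

Equation \eqref{model} is locally well posed in
$H^1(\mathbb R;L^2(\mu))$. Indeed, this space is preserved by the linear
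flow, and the cubic term is locally Lipschitz on it because it embeds in
$L^\infty(\mathbb R;L^2(\mu))$. Write $I_A$ for the intensity of a
solution $A$, keeping $I$ for that of the soliton. The flow conserves
each $L^2$ norm $\|A_s\|$ and the energy
\[
H=\iint\Big(\frac{|\partial_xA_s|^2}{s}+V|A_s|^2\Big)dx\,d\mu
+\int\frac{I_A^2}{2P}\,dx,
\]
so solutions are global. We use the convexity in the intensity that is
familiar from defocusing ground states~\cite{LSY}. The quantity
\[
\mathcal L=\int\frac{(A_s,(\mathcal H_s-E_s)A_s)}{s}\,d\mu
+\int\frac{(I_A-I)^2}{2P}\,dx
\]
equals $H-\int s^{-1}E_s\|A_s\|^2d\mu$ plus a constant. It is therefore
conserved, and both of its terms are nonnegative.

Write $A_s=a_su_s+A_s^\perp$ with $A_s^\perp$ orthogonal to $u_s$. The
spectral gap gives $\int\|A_s^\perp\|_{H^1}^2d\mu\le C\mathcal L$, and
$\big||a_s|-1\big|\le\big|\|A_s\|-1\big|+\|A_s^\perp\|$. Hence $d^2$ is
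at most a constant times the conserved quantity
\[
\mathcal L+\int(\|A_s\|-1)^2d\mu .
\]
Conversely, this quantity is at most a constant times $d^2$ when
$d\le1$, because $(\mathcal H_s-E_s)u_s=0$ and, by the same embedding,
$\|I_A-I\|\le Cd$. This proves $d(z)\le Cd(0)$. The same identity shows
that every positive soliton minimizes $H$ at $\|A_s\|=1$. A second one
would thus have $\mathcal L=0$, hence the same intensity and the same
ground states. This proves Theorem~2.

The construction also shows what role the interface plays. If
$\ell_+=\ell_-$, we may use the same rule \eqref{synth} on both sides in
the gap case. The map \eqref{map} then preserves the conditions
$\zeta^+=\zeta^-$ and evenness of $J_0$ and $\rho$ under
$(X,y)\to(-X,-y)$, and it has a fixed point with $V_+=V_-$. So a single
infinite lattice can already localize red light better than blue, or
follow any other law. An interface lets us prescribe the two sides
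independently, and it binds the stable solitons of Theorem~2.

Our results have limits. The lattices depend on the chosen power and
spectrum, and the solitons are many periods wide. We do not estimate
$\eps$, and an intricate law may require finely structured cores and a
very small $\eps$. The rescaling $V(x)\to\eps^{-2}V(x/\eps)$ turns
Theorem~2 into a result for any given power $\sigma$ and unscaled depths
$\ell_\pm$, but at the cost of a high index contrast. We make no claim
about the stability of the gap solitons, or about excitation by a
Gaussian beam.

In conclusion, we have proved that polychromatic interface solitons exist
for every power spectrum and can realize any continuous dependence of the
two penetration depths on wavelength. This holds both for self-trapped
gap solitons and for nodeless solitons, which are nonlinearly stable. The
reversed ordering of colors is thus one of arbitrarily many patterns that
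a weak reshaping of the waveguides can produce.

\end{sloppy}
\end{document}
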